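# Quadratic variation and optimal metastability of Halpern iterates in CAT(0) spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kohlenbach and Leuştean obtained a rate of metastability for Halpern iterates in CAT(0) spaces that iterates the counterfunction on the order of $\varepsilon^{-4}$ times. Under the same hypotheses we reduce this number to $\lfloor 4R^2/\varepsilon^2\rfloor$, where $R$ bounds the distance from the anchor to a fixed point. Both the exponent and the constant are optimal. For the parameters $1/(n+1)$ we prove more: the iterates have uniformly bounded quadratic variation. This extends the Jones–Ostrovskii–Rosenblatt inequality from linear contractions of Hilbert space to all nonexpansive maps of CAT(0) spaces. We also determine which nonincreasing parameter sequences admit a uniform bound on fluctuations.

## 1. Introduction

Let $C$ be a closed convex subset of a complete CAT(0) space and let $T:C\to C$ be nonexpansive. Given $u,x_0\in C$ and $\lambda_n\in[0,1]$, the *Halpern iterates* are
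$$x_n=\lambda_nu\oplus(1-\lambda_n)Tx_{n-1}\qquad(n\ge1).$$
We put $\lambda_0=1$. Throughout, $p$ is a fixed point of $T$ with $d(u,p)\le R$. Whenever $M$ appears, we assume $\operatorname{diam}C\le M$.

If $C$ is bounded, a fixed point exists [Ki], and one may take $R=M$. Conversely, given $p$, one may intersect $C$ with a ball about $p$ and take $M=2\max\{d(u,p),d(x_0,p)\}$.

Wittmann [W] in Hilbert spaces, and Saejung [S] in CAT(0) spaces, proved that $(x_n)$ converges if
$$\lambda_n\to0,\qquad \sum|\lambda_{n+1}-\lambda_n|<\infty,\qquad\sum\lambda_n=\infty. \tag{W}$$
For linear $T$, $x_0=u$ and $\lambda_n=1/(n+1)$, the $x_n$ are the ergodic averages. Even then there is in general no computable rate of convergence [AGT]. We consider three substitutes.

* **Metastability.** Given $\varepsilon>0$ and $g:\mathbb N\to\mathbb N$, write $\tilde g(n)=n+g(n)$. Call $N$ *stable* if $d(x_m,x_n)\le\varepsilon$ for all $m,n\in[N,\tilde g(N)]$. A *rate of metastability* is an upper bound on the least stable $N$.
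* **Fluctuations.** $J_\varepsilon$ is the supremum of those $k$ for which there are $m_1<n_1\le m_2<\dots\le m_k<n_k$ with $d(x_{m_i},x_{n_i})>\varepsilon$ for all $i$.
* **Quadratic variation.** $V=\sup\big(\sum_i d^2(x_{n_i},x_{n_{i+1}})\big)^{1/2}$, the supremum being over all finite increasing sequences $(n_i)$.

Clearly $J_\varepsilon\le V^2/\varepsilon^2$. If $J_\varepsilon\le K$, then one of $\tilde g^{(i)}(0)$, $0\le i\le K$, is stable, so $\tilde g^{(K)}(0)$ is a rate of metastability.

### Previous results

Kohlenbach [Ko] found a rate of metastability in Hilbert spaces. The main theorem of Kohlenbach and Leuştean [KL, Theorem 4.2] gives one in CAT(0) spaces under (W). It iterates a function built from $g$ and moduli for (W) a total of $\lceil576M^2(M+1)^4/\varepsilon^4\rceil$ times. Rescaling reduces this to order $(M/\varepsilon)^4$. The count is the same for $\lambda_n=1/(n+1)$.

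Later work treats other proofs, spaces and schemes [FLP, LN, DP]. The recent Hilbert space rate of Dumitru and Leuştean [DL] still uses on the order of $\varepsilon^{-4}$ iterations. To my knowledge, no smaller exponent was known under (W), and no uniform bound on $J_\varepsilon$ or $V$ was known for $\lambda_n=1/(n+1)$, even in Hilbert space.

The exponent $2$ was known in two related settings. One is Browder's implicit scheme [Ko; KL, Section 9]. The other is that of ergodic averages of *linear* contractions of Hilbert space, for which Jones, Ostrovskii and Rosenblatt [JOR] proved $V\le25\|u\|$. Avigad and Rute [AR] proved Banach space analogues for linear operators, together with lower bounds. Kohlenbach and Safarik [KS] study the general gap between metastability and fluctuation bounds.

### New results

**Theorem 1.** *Let $\lambda_n=a/(n+a)$ with $a\ge1$. Then*
$$V\le22\sqrt a\,R+3\,d(x_0,u).$$
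*In particular, if $\lambda_n=1/(n+1)$, then $J_\varepsilon\le625M^2/\varepsilon^2$, and*
$$\tilde g^{(\lfloor625M^2/\varepsilon^2\rfloor)}(0)$$
*is a rate of metastability.*

For general parameters, let $\theta$ and $\varphi$ be $\mathbb N$-valued functions such that
$$\sum_{i=1}^{\theta(k)}\lambda_i\ge k,\qquad d(x_n,Tx_n)\le\delta\quad\text{for }n\ge\varphi(\delta). \tag{1}$$
Under (W) there is an explicit $\varphi$ depending only on $M$ and moduli for (W); see (11).

**Theorem 2.** *Assume (1). Let $0<\varepsilon\le M$ and let $K\ge\lfloor4R^2/\varepsilon^2\rfloor$ be an integer. Put*
$$\eta=\frac{(K+1)\varepsilon^2-4R^2}{8K+12},\qquad\delta_L=\frac{\eta}{4M(L+1)},$$
$$H(L)=\max\Big\{L,\ \theta\big(\varphi(\delta_L)+\lceil\ln(M/\delta_L)\rceil\big)\Big\}.$$
*Then $(H\circ\tilde g)^{(K)}(H(0))$ is a rate of metastability.*

The function $H$ does not depend on $g$. We always have $0<\eta\le\varepsilon^2/8$, and the choice $K=\lceil8R^2/\varepsilon^2\rceil$ gives $\eta\ge\varepsilon^2/16$.

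**Theorem 3.** *Assume (W). Let $\kappa=4$ if $n\lambda_n\to0$, and $\kappa=1$ otherwise. Let $K$ be an integer with $1\le K<\kappa R^2/\varepsilon^2$. Let $H:\mathbb N\to\mathbb N$ be any nondecreasing function, and let $N_0\in\mathbb N$.*

*Then there are a linear isometry $T$ of $\mathbb C^K$, a point $u=x_0$ of norm $R$, and a function $g$, such that $J_\varepsilon\ge K$ and no $N\le(H\circ\tilde g)^{(K-1)}(N_0)$ is stable.*

Here one may take $p=0$ and $M=2R$. Thus, whenever $4R^2/\varepsilon^2$ is not an integer, $\lfloor4R^2/\varepsilon^2\rfloor$ is exactly the least number of iterations that suffices for the class (W), however fast $H$ is allowed to grow. Letting $\varepsilon\to0$ also shows that Theorem 1 has no analogue for $r$-variation with $r<2$.

The last theorem shows that $H$ cannot in general be dropped from Theorem 2.

**Theorem 4.** *Let $1=\lambda_0\ge\lambda_1\ge\dots>0$. Put $\mu_n=1/\lambda_n$ and*
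$$\Lambda=\sup_{0\le m\le n}\frac{\mu_n}{\mu_m+n-m}\in[1,\infty].$$

*(a) If $\Lambda<\infty$, then $J_\varepsilon\le c_\Lambda(M/\varepsilon)^{\Lambda+3}\ln^2(8M/\varepsilon)$ for $0<\varepsilon\le M$, where $c_\Lambda$ depends only on $\Lambda$.*

*(b) If $\Lambda=\infty$, then $J_{1/3}$ is unbounded as $T$ ranges over the rotations of the unit disc, with $u=x_0=1$. For $\varepsilon=1/3$, no single $K$ makes $\tilde g^{(K)}(0)$ a rate of metastability for all these rotations.*

Part (a) covers $a/(n+a)$ for every $a>0$, and $(n+1)^{-\gamma}$ for $0<\gamma\le1$. Part (b) covers $1/((n+2)\ln(n+2))$, which satisfies (W). We do not claim that the constant $22$ or the exponent $\Lambda+3$ is optimal.

## 2. Three geometric inequalities

Let $x=\lambda u\oplus(1-\lambda)v$ and $x'=\lambda'u\oplus(1-\lambda')v'$. Put $q=(1-\lambda)d^2(u,v)$ and $q'=(1-\lambda')d^2(u,v')$. Then, for every $y$,
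$$d^2(x,y)\le\lambda d^2(u,y)+(1-\lambda)d^2(v,y)-\lambda q, \tag{2}$$
$$d^2(x,x')\le(1-\lambda)(1-\lambda')d^2(v,v')+(\lambda-\lambda')(q'-q), \tag{3}$$
$$d(x,x')\le(1-\lambda)d(v,v')+|\lambda-\lambda'|\,d(u,v'). \tag{4}$$

Inequality (2) is the standard strong convexity of the squared distance [BH].

For (3), take a Euclidean comparison triangle $0,\bar v,\bar v'$ for $u,v,v'$. With $s=1-\lambda$ and $t=1-\lambda'$, the CAT(0) inequality bounds $d^2(x,x')$ by
$$|s\bar v-t\bar v'|^2=st|\bar v-\bar v'|^2+(s-t)\big(s|\bar v|^2-t|\bar v'|^2\big).$$

For (4), use (3) with equal parameters and then move along the geodesic $[u,v']$.

For the Halpern iterates we write
$$q_0=d^2(u,x_0),\qquad q_n=(1-\lambda_n)d^2(u,Tx_{n-1})\quad(n\ge1).$$
For $n\ge1$ we have $d^2(u,x_n)=(1-\lambda_n)q_n$. Hence $d^2(u,x_n)\le q_n$ for all $n\ge0$.

## 3. Proof of Theorem 1

Until Step 4, assume $x_0=u$, so that $q_0=0$. For $n\ge1$ put
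$$y_n=x_{n-1},\qquad Q(n)=\sum_{j=0}^{n-1}q_j.$$
The main point is that $Q$ is superadditive, and that its failure to be additive controls every distance between iterates.

**Lemma 5.** *We have $0\le Q(n)\le nR^2$. For $1\le m<n$,*
$$d^2(y_m,y_n)\le a\,\frac{n-m}{mn}\,\big[Q(n)-Q(m)-Q(n-m)\big]. \tag{5}$$

*Proof.* Let $\mu_j=1/\lambda_j=1+j/a$. Since $a\ge1$, we have $\mu_j-1\le\mu_{j-1}$ and $\mu_{j-1}\ge j/a$ for $j\ge1$.

Apply (2) with $y=p$, multiply by $\mu_j$, and use nonexpansiveness:
$$\mu_jd^2(x_j,p)\le\mu_{j-1}d^2(x_{j-1},p)+R^2-q_j.$$
Since $\mu_0d^2(x_0,p)\le R^2$, summing over $1\le j<n$ gives $Q(n)\le nR^2$.

Now let $k=n-m$. For $j\ge1$, apply (3) to $x_j,x_{j+k}$ and multiply by $\mu_j\mu_{j+k}$. As $\mu_{j+k}-\mu_j=k/a$, we obtain
$$\mu_j\mu_{j+k}\,d^2(x_j,x_{j+k})\le\mu_{j-1}\mu_{j+k-1}\,d^2(x_{j-1},x_{j+k-1})+\frac ka(q_{j+k}-q_j).$$
For $j=0$ the left side equals $(\mu_k-1)q_k=\frac ka(q_k-q_0)$. Summing up to $j=m-1$ gives
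$$\mu_{m-1}\mu_{n-1}\,d^2(y_m,y_n)\le\frac ka\,\big[Q(n)-Q(k)-Q(m)\big].$$
Finally, $\mu_{m-1}\mu_{n-1}\ge mn/a^2$. ∎

For consecutive iterates in Hilbert space, similar quadratic weights appear in Lieder's analysis of the residual [Li].

Put $b_j=2^{-j}Q(2^j)$. The bracket in (5) must be nonnegative, so $Q(2m)\ge2Q(m)$. Therefore
$$0=b_0\le b_1\le b_2\le\dots\le R^2. \tag{6}$$
We now separate short and long increments, as is customary in the linear theory [JOR, AR].

**Step 1: short increments.** Let $v_j$ be the quadratic variation of $(y_n)$ restricted to $I_j=[2^j,2^{j+1}]$.

For $0\le l\le j$, cut $I_j$ into $2^l$ dyadic intervals $[m,n]$ of length $2^{j-l}$. Let $E_{j,l}$ be the sum of $d^2(y_m,y_n)$ over these intervals. In (5) we may replace $mn$ by its lower bound $2^{2j}$, because the bracket is nonnegative. The sum then telescopes:
$$E_{j,l}\le a\,2^{-j-l}\big[Q(2^{j+1})-Q(2^j)-2^lQ(2^{j-l})\big]=a\,2^{-l}\big[(b_{j+1}-b_j)+(b_{j+1}-b_{j-l})\big].$$
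Summing over $j$ counts each increment of the sequence (6) at most $l+2$ times. Hence
$$\sum_{j\ge l}E_{j,l}\le a\,2^{-l}(l+2)R^2. \tag{7}$$

Next we use the Rademacher–Menshov argument. Every subinterval of $I_j$ with integer endpoints is a union of nonoverlapping dyadic intervals, with at most two of each length. Nonoverlapping subintervals use distinct dyadic intervals. The triangle and Minkowski inequalities therefore give
$$v_j\le\sum_{l=0}^j(2E_{j,l})^{1/2}.$$
By Minkowski's inequality again and (7),
$$\Big(\sum_jv_j^2\Big)^{1/2}\le\sqrt{2a}\,R\sum_{l\ge0}2^{-l/2}\sqrt{l+2}\le10.2\sqrt a\,R. \tag{8}$$
For the last step, Cauchy–Schwarz with weights $2^{-l/2}$ bounds the series by $(2+\sqrt2)\sqrt{3+\sqrt2}<7.2$.

**Step 2: long increments.** Let $i<j$ and $m=2^{i+1}$. For $n>m$, (5) gives
$$d^2(y_m,y_n)\le a\Big[\frac{Q(n)-Q(n-m)}m-b_{i+1}\Big].$$
Average this over the $2^j/m$ values $n=2^j+m,\,2^j+2m,\dots,2^{j+1}$. The right side averages to $a(2b_{j+1}-b_j-b_{i+1})$, which is at most $2a(b_{j+1}-b_{i+1})$. So some $n\in I_j$ has $d^2(y_m,y_n)\le2a(b_{j+1}-b_{i+1})$. Consequently, for all $s\in I_i$ and $t\in I_j$,
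$$d(y_s,y_t)\le d(y_s,y_{2^{i+1}})+\sqrt{2a(b_{j+1}-b_{i+1})}+v_j. \tag{9}$$

**Step 3: summation.** Take a finite increasing sequence of positive integers. For consecutive terms $s<t$, choose $i\le j$ with $s\in[2^i,2^{i+1})$ and $t\in[2^j,2^{j+1})$. If $i<j$, use the three terms of (9). If $i=j$, take $d(y_s,y_t)$ as the first term and zero as the other two.

* The first terms are increments over nonoverlapping intervals, each contained in a single $I_i$. Their $\ell^2$ norm is bounded by (8).
* The second terms have $\ell^2$ norm at most $\sqrt{2a}\,R$, by (6) and because the ranges $(i,j]$ are disjoint.
* Each $v_j$ occurs at most once as a third term, so (8) applies again.

Thus $V\le(20.4+\sqrt2)\sqrt a\,R\le22\sqrt a\,R$.

**Step 4: arbitrary $x_0$.** Let $(x_n')$ be the iteration started at $u$. By (4) and $\lambda_j\ge1/(j+1)$,
$$d(x_n,x_n')\le d(x_0,u)\prod_{j=1}^n(1-\lambda_j)\le\frac{d(x_0,u)}{n+1}.$$
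So the quadratic variation of $(x_n)$ exceeds that of $(x_n')$ by at most $(2\pi/\sqrt6)\,d(x_0,u)\le3\,d(x_0,u)$.

For $a=1$ and $R=M$ this gives $V\le25M$, and the remaining assertions follow. ∎

## 4. Proof of Theorem 2

The proof in [KL] compares the iterates with points of Browder's path. We instead compare early iterates with a weighted average over later ones.

For $0\le j\le n$ let
$$w_{n,j}=\lambda_j\prod_{i=j+1}^n(1-\lambda_i).$$
Since $\lambda_0=1$, we have $\sum_{j=0}^kw_{n,j}=\prod_{i=k+1}^n(1-\lambda_i)$ for $k\le n$. In particular, $\sum_jw_{n,j}=1$. Define
$$A_n=\sum_{j=0}^nw_{n,j}q_j,\qquad r_n=\sum_{j=0}^nw_{n,j}\,d(x_j,Tx_j).$$
Then $A_n\ge0$ and $A_n=(1-\lambda_n)A_{n-1}+\lambda_nq_n$.

**Step 1: a comparison inequality.** We claim that, for all $y\in C$ and $m\ge0$,
$$d^2(x_m,y)+A_m\le d^2(u,y)+2M^2w_{m,0}+2Mm\,d(y,Ty). \tag{10}$$
For $x\in C$ we have $d(Tx,y)\le d(x,y)+d(y,Ty)$. Since all distances are at most $M$, it follows that
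$$d^2(Tx,y)\le d^2(x,y)+2M\,d(y,Ty).$$
By (2), the numbers $F_m=d^2(x_m,y)+A_m-d^2(u,y)$ therefore satisfy
$$F_m\le(1-\lambda_m)F_{m-1}+2M\,d(y,Ty).$$
As $F_0\le2M^2$, induction gives (10).

**Step 2: the error terms.** Let $n\ge H(L)$ and $k=\varphi(\delta_L)$. By (1) and $\lambda_i\le1$, we have $n>k$ and $\sum_{i=k+1}^n\lambda_i\ge\ln(M/\delta_L)$. Hence
$$\sum_{j=0}^kw_{n,j}\le\delta_L/M,\qquad r_n\le2\delta_L.$$
It follows that
$$2M^2w_{n,0}\le\eta\quad\text{and}\quad2MLr_n\le\eta\qquad(n\ge H(L)).$$
In particular, (10) with $y=p$ gives $A_m\le R^2+\eta$ for all $m\ge H(0)$.

**Step 3: an oscillation forces $A_n$ to increase.** Let $H(0)\le m\le L$ and $n\ge H(L)$. Put $y=x_j$ in (10), multiply by $w_{n,j}$, and sum over $j$. Using $d^2(u,x_j)\le q_j$ and Step 2, we get
$$\sum_jw_{n,j}\,d^2(x_m,x_j)\le A_n-A_m+2\eta.$$
Let $m'$ also lie in $[H(0),L]$. Averaging the inequality $d^2(x_m,x_{m'})\le2d^2(x_m,x_j)+2d^2(x_{m'},x_j)$ with the same weights yields
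$$A_n\ge\frac{A_m+A_{m'}}2+\frac{d^2(x_m,x_{m'})}4-2\eta.$$

**Step 4: counting.** Put $N_0=H(0)$ and $N_{i+1}=H(\tilde g(N_i))$. This sequence is nondecreasing. Let $\ell_i=\inf_{n\ge N_i}A_n$, so that $0\le\ell_i\le R^2+\eta$.

If $N_i$ is not stable, Step 3 with $L=\tilde g(N_i)$ gives
$$\ell_{i+1}>\ell_i+\varepsilon^2/4-2\eta.$$
If none of $N_0,\dots,N_K$ were stable, we would therefore have
$$\ell_{K+1}>(K+1)(\varepsilon^2/4-2\eta)=R^2+\eta,$$
a contradiction. So some $N\le N_K$ is stable. ∎

**The modulus $\varphi$ under (W).** For completeness we recall the argument of [Le; KL, Sections 6–7]. Let $\alpha,\beta$ be $\mathbb N$-valued moduli with $\lambda_n\le\delta$ for $n\ge\alpha(\delta)$, and $\sum_{i>\beta(\delta)}|\lambda_{i+1}-\lambda_i|\le\delta$.

By (4), the numbers $e_n=d(x_{n+1},x_n)$ satisfy
$$e_n\le(1-\lambda_{n+1})e_{n-1}+M|\lambda_{n+1}-\lambda_n|.$$
For $n\ge b:=\beta(\delta/(3M))$ this gives $e_n\le M\exp\big(-\sum_{i=b+2}^{n+1}\lambda_i\big)+\delta/3$. Also $d(x_n,Tx_n)\le e_n+M\lambda_{n+1}$. Thus for $0<\delta\le M$ we may take
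$$\varphi(\delta)=\max\Big\{\alpha\big(\tfrac\delta{3M}\big),\ \theta\Big(\beta\big(\tfrac\delta{3M}\big)+1+\big\lceil\ln\tfrac{3M}\delta\big\rceil\Big)\Big\}. \tag{11}$$
With this $\varphi$ and $R=M$, Theorem 2 uses the same data as [KL, Theorem 4.2].

## 5. Lower bounds

For ergodic averages, lower bounds of order $\varepsilon^{-2}$ appear in [AR]. To treat general parameters and obtain the exact constant, we use rotations acting on widely separated time scales.

**Lemma 6.** *Let $H$ be nondecreasing. Suppose that $m_i<n_i$ and $d(x_{m_i},x_{n_i})>\varepsilon$ for $1\le i\le K$. Suppose also that $m_1\ge N_0$ and $m_{i+1}\ge\max\{n_i,H(n_i)\}$ for $i<K$. Then, for some $g$, no $N\le(H\circ\tilde g)^{(K-1)}(N_0)$ is stable.*

*Proof.* For $N\le m_K$ let $\tilde g(N)=n_i$, where $i$ is least with $m_i\ge N$. Put $g(N)=0$ for $N>m_K$. Then no $N\le m_K$ is stable.

If $N\le m_i$ and $i<K$, then $H(\tilde g(N))\le H(n_i)\le m_{i+1}$. By induction, $(H\circ\tilde g)^{(K-1)}(N_0)\le m_K$. ∎

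Let $c_n=c_n(\omega)$ be the Halpern iterates of the rotation of the unit disc through the angle $\omega>0$:
$$c_0=1,\qquad c_n=\lambda_n+(1-\lambda_n)e^{\mathrm i\omega}c_{n-1}.$$
Define $s_0=0$ and $s_n=(1-\lambda_n)(s_{n-1}+1)$, so that $s_n\le n$. We have
$$|c_n-1|\le(1-\lambda_n)(|c_{n-1}-1|+\omega),\qquad|c_n-e^{\mathrm i\omega}c_{n-1}|\le2\lambda_n.$$
By induction,
$$|c_n-1|\le\omega s_n,\qquad|c_{n+k}-e^{\mathrm ik\omega}c_n|\le2\sum_{j=n+1}^{n+k}\lambda_j. \tag{12}$$

### Proof of Theorem 3

Put $\gamma=\varepsilon\sqrt K/R<\sqrt\kappa$. We claim that for every $L\in\mathbb N$ there are $\omega$ and $n>m\ge L$ with $|c_m(\omega)-c_n(\omega)|>\gamma$.

Suppose first that $\kappa=1$. Take $m=L$ and $\omega\in(0,\pi)$ with $\omega L<1-\gamma$. Then $|c_m|>\gamma$ by (12). By (11), $|1-e^{\mathrm i\omega}|\,|c_n|\to0$. So $c_n\to0$, and any large $n$ works.

Suppose next that $\kappa=4$, so that $n\lambda_n\to0$. Fix a positive integer $t$ with $2\pi/t<2-\gamma$. Take $\omega=\pi/(tm)$ and $n=(t+1)m$. By (12),
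$$|c_m|\ge1-\pi/t,\qquad|c_n+c_m|\le2t\sup_{j>m}j\lambda_j.$$
The last quantity tends to $0$ as $m\to\infty$. Hence $|c_m-c_n|\ge2|c_m|-|c_n+c_m|>\gamma$ for large $m$. This proves the claim.

Use the claim to choose triples $(\omega_i,m_i,n_i)$ successively for $1\le i\le K$, with $m_1\ge N_0$ and $m_{i+1}\ge\max\{n_i,H(n_i)\}$. Put
$$T=\operatorname{diag}(e^{\mathrm i\omega_1},\dots,e^{\mathrm i\omega_K}),\qquad u=x_0=\frac R{\sqrt K}(1,\dots,1).$$
The $i$th coordinate shows that $\|x_{m_i}-x_{n_i}\|>\gamma R/\sqrt K=\varepsilon$. Thus $J_\varepsilon\ge K$, and Lemma 6 supplies $g$. ∎

### Proof of Theorem 4(b)

By induction $s_m\le\mu_m-1$, since
$$s_m\le(1-\lambda_m)\mu_{m-1}\le(1-\lambda_m)\mu_m=\mu_m-1.$$
Given $m\le n$, put $\ell=\mu_m+n-m\ge1$. Then $s_n\le s_m+n-m\le\ell$.

Let $k=\lceil2\pi\ell\rceil\le8\ell$ and $\omega=\pi/k$. By (12), $|c_n|\ge1/2$, and
$$|c_{n+jk}-(-1)^jc_n|\le2jk\lambda_n\le\tfrac14\qquad\text{for integers }0\le j\le\frac{\mu_n}{64\ell}.$$
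Consecutive points $c_{n+jk}$ in this range are at least $1/2$ apart. Hence $J_{1/3}\ge\lfloor\mu_n/(64\ell)\rfloor$, which is unbounded when $\Lambda=\infty$.

The last assertion follows from Lemma 6 with $H$ the identity and $N_0=0$. ∎

## 6. Proof of Theorem 4(a)

Measure time by $\tau_n=\sum_{j=1}^n\lambda_j$. We show that each fluctuation takes a definite amount of time and forces a definite increase in a bounded monotone quantity. A similar counting strategy is used for linear averages in [AR, Section 4].

For $m\le n$, the definition of $\Lambda$ gives
$$\tau_n-\tau_m\ge\frac1\Lambda\sum_{i=1}^{n-m}\frac1{\mu_m+i}\ge\frac1\Lambda\ln\Big(1+\frac{(n-m)\lambda_m}2\Big). \tag{13}$$
Therefore
$$\frac{\lambda_m}{\lambda_n}\le\Lambda\big(1+(n-m)\lambda_m\big)\le2\Lambda e^{\Lambda(\tau_n-\tau_m)}. \tag{14}$$
Put
$$\rho=\varepsilon/M,\qquad S=\ln(8/\rho),\qquad B=2\Lambda e^{\Lambda(S+1)},\qquad h=\frac\rho{8\Lambda B}.$$
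If $\tau_m\ge S$, let $m^*$ be the largest index with $\tau_m-\tau_{m^*}\ge S$. Then $\tau_m-\tau_{m^*}<S+1$, so $\lambda_{m^*}\le B\lambda_m$ by (14). Also, $m^*$ is nondecreasing in $m$.

In Steps 1 and 2, fix $m<n$ with $d(x_m,x_n)>\varepsilon$, and put $k=n-m$.

**Step 1: $\tau_n-\tau_m\ge h$.** By (4),
$$d(x_j,x_{j+k})\le(1-\lambda_j)\,d(x_{j-1},x_{j+k-1})+M(\lambda_j-\lambda_{j+k}).$$
If $\tau_m\ge S$, iterate this over $m^*<j\le m$. The differences $\lambda_j-\lambda_{j+k}$ sum to at most $k\lambda_{m^*}$, so
$$\varepsilon<Me^{-S}+Mk\lambda_{m^*}\le\varepsilon/8+MBk\lambda_m.$$
Thus $k\lambda_m\ge\rho/(2B)$. If $\tau_m<S$, the same bound holds, because (14) gives $\lambda_0/\lambda_m\le B$. In both cases (13) yields
$$\tau_n-\tau_m\ge\Lambda^{-1}\ln\big(1+\rho/(4B)\big)\ge h.$$

**Step 2: a monotone quantity.** By the contraction principle, there is a unique $z_j\in C$ with $z_j=\lambda_ju\oplus(1-\lambda_j)Tz_j$. Put
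$$Z_j=(1-\lambda_j)d^2(u,Tz_j)\in[0,M^2].$$
For $i\le j$, (3) and nonexpansiveness give
$$(\lambda_i+\lambda_j-\lambda_i\lambda_j)\,d^2(z_i,z_j)\le(\lambda_i-\lambda_j)(Z_j-Z_i).$$
Moreover, $Z_i=Z_j$ if $\lambda_i=\lambda_j$. Hence $(Z_j)$ is nondecreasing, and
$$d^2(z_i,z_j)\le(1-\lambda_j/\lambda_i)(Z_j-Z_i). \tag{15}$$
This is a variant of the monotonicity of Browder's path used in [H, Ki].

By (4),
$$d(x_j,z_j)\le(1-\lambda_j)\,d(x_{j-1},z_{j-1})+d(z_{j-1},z_j).$$
Suppose $\tau_m\ge S$, and iterate this over $m^*<j\le m$. Using (15), the inequality $1-t\le\ln(1/t)$, and Cauchy–Schwarz, we get
$$d(x_m,z_m)\le\varepsilon/8+\sqrt{(Z_m-Z_{m^*})\ln B}.$$
The same estimate holds with $n$ in place of $m$. Also $d^2(z_m,z_n)\le Z_n-Z_m$ by (15). Since $n^*\ge m^*$ and $\ln B\ge1$, the triangle inequality gives
$$\varepsilon<\varepsilon/4+3\sqrt{(Z_n-Z_{m^*})\ln B}.$$
Therefore
$$Z_n-Z_{m^*}>\frac{\varepsilon^2}{16\ln B}. \tag{16}$$

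**Step 3: counting.** Consider fluctuations $m_1<n_1\le m_2<\cdots$ as in the definition of $J_\varepsilon$. By Step 1, the numbers $\tau_{m_i}$ are at least $h$ apart. So at most $S/h+1$ of them are less than $S$.

For the remaining $i$, consider the intervals $(m_i^*,n_i]$. If $j$ lies in such an interval, then either $m_i<j\le n_i$, or $0\le\tau_{m_i}-\tau_j<S$. The first alternative holds for at most one $i$, and the second for at most $S/h+1$ values of $i$.

Summing (16) therefore counts each increment $Z_j-Z_{j-1}$ at most $S/h+2$ times. These increments total at most $M^2$, so
$$J_\varepsilon\le\Big(\frac Sh+2\Big)\Big(1+\frac{16\ln B}{\rho^2}\Big).$$
Since $B=2\Lambda(8e/\rho)^\Lambda$, the right side is at most $c_\Lambda\,\rho^{-\Lambda-3}\ln^2(8/\rho)$. ∎
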